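# A barrier proof of the Green and Martin kernel estimates for Hardy potentials singular on a submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkikas and Nguyen proved sharp two-sided estimates for the Green and Martin kernels of $\Delta+\mu\,\mathrm{dist}(\cdot,K)^{-2}$, where $K$ is a compact submanifold of a bounded domain. Their proof rests on ground state asymptotics and on heat kernel bounds obtained from a parabolic Harnack inequality up to the boundary. We prove the same estimates, including all critical cases, from the maximum principle and the classical interior Harnack inequalities. The main step compares the Green function, from above and below, with one explicit function.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Let $K\subset\Omega$ be a compact $C^2$ submanifold without boundary, of dimension $0\le k<N-2$, with $K=\{0\}$ if $k=0$. Put
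$$D=\Omega\setminus K,\qquad d=\mathrm{dist}(\cdot,\partial\Omega),\qquad d_K=\mathrm{dist}(\cdot,K),\qquad H=\tfrac{N-k-2}{2}.$$
For $\mu\le H^2$ put
$$V=\mu d_K^{-2},\qquad L=\Delta+V,\qquad \alpha=H-\sqrt{H^2-\mu}.$$
As in [GN], we assume that for some $\lambda>0$
$$Q(u):=\int\big(|\nabla u|^2-Vu^2\big)\ge\lambda\int u^2\qquad\text{for all }u\in C_c^1(\Omega).\tag{1}$$
Let $h$ be the Dirichlet heat kernel of $L$ in $D$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $N,\Omega,K,\mu$ unless stated otherwise.

**Theorem 1** ([GN, Theorem 1.1]). *Let $G(x,y)=\int_0^\infty h(t,x,y)\,dt$. For each $y\in D$, the function $G(\cdot,y)$ is the minimal nonnegative distributional solution of $-Lu=\delta_y$ in $D$. For $x\ne y$ in $D$ set*
$$\Phi(x,y)=|x-y|^{2-N}\Big(1\wedge\frac{d(x)d(y)}{|x-y|^2}\Big)\Big(1\wedge\frac{d_K(x)d_K(y)}{|x-y|^2}\Big)^{-\alpha}.$$

*(i) If $\mu<(\frac{N-2}2)^2$, then $G\approx\Phi$.*

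*(ii) If $K=\{0\}$ and $\mu=(\frac{N-2}2)^2$, then $G\approx\Phi+\Psi$, where*
$$\Psi(x,y)=(|x||y|)^{-\frac{N-2}2}\,\Big|\log\Big(1\wedge\frac{|x-y|^2}{d(x)d(y)}\Big)\Big|.$$

Case (i) includes the critical value $\mu=H^2$ when $k>0$.

**Theorem 2** (the Martin kernel theorem of [GN]). *Fix $x_0\in D$. For $x\in D$ and $\xi\in\partial\Omega\cup K$, the limit*
$$M(x,\xi)=\lim_{y\to\xi}\frac{G(x,y)}{G(x_0,y)}$$
*exists and is continuous in $\xi$. With $\mathcal D_\Omega=2\sup_{z\in\Omega}|z|$, and constants depending also on $x_0$,*
$$M(x,\xi)\approx d(x)d_K(x)^{-\alpha}\times\begin{cases}|x-\xi|^{-N},&\xi\in\partial\Omega,\\ |x-\xi|^{-(N-2-2\alpha)},&\xi\in K,\text{ in case (i)},\\ \log(\mathcal D_\Omega/|x|),&\xi=0,\text{ in case (ii)}.\end{cases}$$

### Previous proofs

The proof of Theorem 1 in [GN] has three stages.

1. It takes the ground state estimate $\phi_\mu\approx d\,d_K^{-\alpha}$ from Dávila and Dupaigne [DD1, DD2].
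2. It applies the two-sided heat kernel bounds of Filippas, Moschini and Tertikas [FMT2] (see [FMT1] for a point singularity). These rest on weighted Poincaré and Sobolev inequalities, a density theorem, and parabolic Moser iteration up to the boundary.
3. It integrates those bounds in time.

For Theorem 2, [GN] also develops boundary Harnack, Carleson and harmonic measure estimates. Barbatis, Gkikas and Tertikas [BGT] later used the same route for $K\subset\partial\Omega$.

Elliptic proofs exist in related subcritical settings. Marcus [Ma] treats potentials singular on the boundary of a Lipschitz domain, below the Hardy constant, using Ancona's boundary Harnack principle [An]. Ghoussoub and Robert [GR] treat a point singularity with $\mu<(\frac{N-2}{2})^2$ by comparison and rescaling. I know of no earlier proof of the whole of Theorem 1 that avoids heat kernel bounds.

### What is new

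The theorems are due to Gkikas and Nguyen; the proof is new. It uses no ground state, heat kernel bound, weighted functional inequality or boundary Harnack principle. The analytic results quoted for the estimates are classical ones for bounded potentials. One computation covers $K$ and $\partial\Omega$, both signs of $\mu$, and the critical cases.

Here is the idea. Suppose $y$ is at distance $r$ from $K$, with nearest point $\xi$, and let $m=N-2-2\alpha>0$. If $K$ is flat, then
$$u(x)=d_K(x)^{-\alpha}\big(|x-\xi|^2+r^2\big)^{-m/2}\quad\text{satisfies}\quad -Lu=\frac{m(m+2)r^2}{(|x-\xi|^2+r^2)^2}\,u.$$
So $u$ is the potential of a positive source concentrated at scale $r$ around $y$. Two explicit corrections remove the tail of this source and the curvature errors. The interior Harnack inequalities then replace the source by a point mass.

Several ingredients are borrowed. The profile of $u$ is the Aubin–Talenti bubble in dimension $m+2$ [T]. The cutoff argument in Lemma 3 follows Agmon [Ag]. The barriers in Lemma 5 are standard and also appear in [GN, §3]. Barriers at the pole, as in Section 5, are used in [Ma]. The oscillation argument in Section 6 is Moser's [Mo].

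## 2. Notation and classical facts

The set $D$ is connected, and its boundary consists of two pieces, $\Sigma=K$ and $\Sigma=\partial\Omega$. We attach the following numbers to them.

| $\Sigma$ | $k_\Sigma$ | $\alpha_\Sigma$ | $\nu_\Sigma=N-k_\Sigma-2-2\alpha_\Sigma$ | $m_\Sigma=N-2-2\alpha_\Sigma$ |
|---|---|---|---|---|
| $K$ | $k$ | $\alpha$ | $2\sqrt{H^2-\mu}$ | $k+2\sqrt{H^2-\mu}$ |
| $\partial\Omega$ | $N-1$ | $-1$ | $1$ | $N$ |

Thus $\nu_\Sigma,m_\Sigma\ge0$, and $m_\Sigma=0$ only for $\Sigma=K$ in case (ii). With $A=4\,\mathrm{diam}\,\Omega$, put
$$F_\Sigma(t)=t^{-m_\Sigma}\ \text{ if }m_\Sigma>0,\qquad F_\Sigma(t)=\log(A/t)\ \text{ if }m_\Sigma=0.$$

**Geometry.** Near $\partial D$, the nearest boundary point $p(x)$ is a $C^1$ function of $x$, and the distance to $\partial D$ is $C^2$ in $D$ [Fo]. We may therefore fix positive functions $\rho,\phi\in C^2(D)$ such that

- $\rho\le\mathrm{dist}(\cdot,\partial D)$, with equality near $\partial D$;
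- $\phi=\rho^{-\alpha_\Sigma}$ near each $\Sigma$, so that $\phi\approx d\,d_K^{-\alpha}$ in $D$.

For $x$ near $\Sigma$ and any $\xi\in\partial D$,
$$|\nabla\rho|=1,\qquad\Delta\rho=\frac{N-k_\Sigma-1}{\rho}+O(1),\qquad\nabla\rho\cdot(x-\xi)=\rho+O(|x-\xi|^2).\tag{2}$$
These follow from $\rho\nabla\rho=x-p(x)$. For the second formula, take the divergence and use that the differential of $p$ is the tangential projection up to $O(\rho)$. For the third, $\nabla\rho$ is normal to $\Sigma$ at $p$, so $\nabla\rho\cdot(p-\xi)=O(|p-\xi|^2)$; also $|p-\xi|\le2|x-\xi|$.

The $t$-neighbourhood of $\Sigma$ has volume $O(t^{N-k_\Sigma})$. Since $\nu_\Sigma\ge0$, for small $t$ we get
$$\int_{\{t\le\rho\le2t\}}\phi^2\lesssim t^2.\tag{3}$$

**Interior Harnack inequalities.** A *solution* satisfies $Lu=0$. A *supersolution* is a continuous $H^1_{\rm loc}$ function with $Lu\le0$. If $B(z,8R)\subset D$, then $|V|\lesssim R^{-2}$ on $B(z,4R)$. So for $u\ge0$ on $B(z,4R)$, [GT, Theorems 8.18 and 8.20] give
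$$R^{-N}\!\int_{B(z,2R)}u\lesssim\inf_{B(z,R)}u\ \ \text{(supersolutions)},\qquad\sup_{B(z,R)}u\lesssim\inf_{B(z,R)}u\ \ \text{(solutions)}.\tag{4}$$

For $\xi\in\Sigma$, $0<r\le\mathrm{diam}\,\Omega$ and a fixed $T\ge2$, let
$$W=W_T(\xi,r)=\{z\in D:\ |z-\xi|\le Tr,\ \ \mathrm{dist}(z,\partial D)\ge r/T\}.$$
In the rest of this section, constants may depend on $T$. On $W$ we have $\phi\approx r^{-\alpha_\Sigma}$.

Any two points of $W$ are joined in $D$ by a curve of length $\lesssim r$ at distance $\gtrsim r$ from $\partial D$. For small $r$, a chart reduces this to a half-space or to $\mathbb R^k\times(\mathbb R^{N-k}\setminus\{0\})$, where it follows by scaling. For other $r$ it follows from compactness and connectedness.

Applying (4) along a bounded number of balls, we find $T'=T'(T)>1$ such that, for $u\ge0$ on $D\cap B(\xi,T'r)$,
$$r^{-N}\int_Wu\lesssim\inf_Wu\ \ \text{(supersolutions)},\qquad\sup_Wu\lesssim\inf_Wu\ \ \text{(solutions)}.\tag{5}$$

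## 3. Existence and comparison

### Existence and minimality

Exhaust $D$ by increasing smooth domains $D_n\Subset D$. On $D_n$ the potential is bounded and Lipschitz, and the first Dirichlet eigenvalue of $-L$ is at least $\lambda$. So the maximum principle holds there. Moreover, $-L$ has a positive symmetric Green function $G_n=\int_0^\infty h_n\,dt$, where $h_n$ is the Dirichlet heat kernel of $L$ in $D_n$.

It is standard that $h_n\uparrow h$. (The spaces $H_0^1(D_n)$ increase and have dense union in the form domain, so the resolvents and hence the semigroups converge.) Thus $G_n\uparrow G$. The heat kernel plays no further role.

By (1), $\iint G_n\le|D|/\lambda$. Hence $G$ is finite almost everywhere, and then everywhere off the diagonal by Harnack's inequality in each variable. For $y\in D_j$, the function $G(\cdot,y)-G_j(\cdot,y)$ is an increasing limit of solutions in $D_j$, so it is a solution. Therefore $G$ inherits from $G_j$ the properties
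$$-LG(\cdot,y)=\delta_y,\qquad\lim_{x\to y}|x-y|^{N-2}G(x,y)=c_N>0.\tag{6}$$
In the same way, for $f$ bounded with compact support in $D$, the potential $Gf$ belongs to $C^1(D)$ and $-LGf=f$.

If $u\ge0$ and $-Lu=\delta_y$, then for large $n$ the function $u-G_n(\cdot,y)$ is a solution in $D_n$ with nonnegative boundary values. Thus $u\ge G_n(\cdot,y)$, and so $u\ge G(\cdot,y)$. This proves the first assertion of Theorem 1.

### Three lemmas

We divide out the explicit weight $\phi$ by setting
$$\mathcal Lv=\frac{L(\phi v)}{\phi},\qquad\mathcal Gf=\frac{G(\phi f)}{\phi},\qquad g(x,y)=\frac{G(x,y)}{\phi(x)\phi(y)}.$$

**Lemma 3 (maximum principle).** *Let $O\subset D$ be open, and let $v$ be locally Lipschitz and bounded above on $\overline O\cap D$. If $\mathcal Lv\ge0$ weakly in $O$ and $v\le0$ on $D\cap\partial O$, then $v\le0$ in $O$.*

*Proof.* Let $w=\phi v^+$ in $O$ and $w=0$ elsewhere. Then $w$ is locally Lipschitz in $D$, and $w\le C_v\phi$.

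For large $j$, let $\eta_j$ equal $0$ where $\rho\le4^{-j}$, equal $1$ where $\rho\ge2^{-j}$, and be affine in $\log\rho$ in between. Testing $L(\phi v)\ge0$ with $\eta_j^2w$ and using (1) gives
$$\lambda\int\eta_j^2w^2\le Q(\eta_jw)\le\int w^2|\nabla\eta_j|^2\lesssim\frac{C_v^2}{j^2}\int_{\{4^{-j}\le\rho\le2^{-j}\}}\frac{\phi^2}{\rho^2}\lesssim\frac{C_v^2}{j}.$$
The last step is (3) on $j$ dyadic layers. Letting $j\to\infty$ gives $w=0$. ∎

All our boundary barriers come from the next formula. In it, $\nu=\nu(x)\ge0$ denotes $\nu_{\Sigma'}$ for a piece $\Sigma'$ nearest to $x$.

**Lemma 4.** *Let $\xi\in\Sigma$, $m=m_\Sigma$, $0\le r\le\mathrm{diam}\,\Omega$, and $s(x)=(|x-\xi|^2+r^2)^{1/2}$. For fixed $a,b\in\mathbb R$, uniformly in $x\in D$, $\xi$ and $r$,*
$$\mathcal L(\rho^as^b)=\rho^as^b\Big[\frac{a(a+\nu)}{\rho^2}+\frac{b(b+m+2a)}{s^2}-\frac{b(b-2)r^2}{s^4}+O\Big(\frac1\rho\Big)\Big],\tag{7}$$
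$$\mathcal L\log\frac As=-\frac m{s^2}-\frac{2r^2}{s^4}+O\Big(\frac1\rho\log\frac As\Big).\tag{8}$$

*Proof.* On a compact subset of $D$ we have $\rho\approx s\approx1$, and all terms are $O(1)$. So let $x$ be near a piece $\Sigma'$, with parameters $k',\alpha',\nu',m'$. For either piece,
$$V=\alpha'(N-k'-2-\alpha')\rho^{-2}+O(1).$$
Put $c=a-\alpha'$, so that $\phi\rho^a=\rho^c$. By (2) and $\nabla s^b=bs^{b-2}(x-\xi)$,
$$\begin{aligned}L\rho^c&=\rho^c\big[a(a+\nu')\rho^{-2}+O(1/\rho)\big],\\ \Delta s^b&=s^b\big[b(b+N-2)s^{-2}-b(b-2)r^2s^{-4}\big],\\ 2\nabla\rho^c\cdot\nabla s^b&=\rho^cs^b\big[2bc\,s^{-2}+O(1/\rho)\big].\end{aligned}$$
The product rule gives (7) with $m'$ in place of $m$. If $\Sigma'\ne\Sigma$, then $s\approx1$, and the error term absorbs the difference.

The same computation gives (8), using $\nabla\log s=(x-\xi)s^{-2}$ and $\Delta\log s=(N-2)s^{-2}+2r^2s^{-4}$. ∎

**Lemma 5.** *(a) Let $f$ be bounded with compact support in $D$. Then $\mathcal Gf$ is bounded. If $v\in C^2(D)$ is bounded and $-\mathcal Lv\le f$, then $v\le\mathcal Gf$. The same holds with both inequalities reversed.*

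*(b) $g\gtrsim1$ on $D\times D$.*

*Proof.* By (7) with $b=0$, there is a compact set $E\subset D$ outside which $\rho\le\frac14$ and
$$\pm\mathcal L(1\pm\rho^{1/2})\ge\tfrac14\rho^{-3/2}-C\rho^{-1}\ge0.$$

(a) To prove boundedness we may assume $f\ge0$ and enlarge $E$ to contain its support. Lemma 3 in $D_n\setminus E$ gives there
$$\phi^{-1}G_n(\phi f)\le2\big(\max_E\mathcal Gf\big)(1-\rho^{1/2}).$$
Let $n\to\infty$. For the comparison statements, apply Lemma 3 to $\pm(v-\mathcal Gf)$ with $O=D$.

(b) Fix $y$ and put $c=\frac12\inf_Eg(\cdot,y)$. The function $c(1+\rho^{1/2})-g(\cdot,y)$ is negative on a small closed ball around $y$. Apply Lemma 3 to it on $D\setminus E$ with that ball removed. We obtain $\inf_Dg(\cdot,y)\ge\frac12\inf_Eg(\cdot,y)$. By symmetry,
$$\inf_{D\times D}g\ge\tfrac14\inf_{E\times E}g>0.\qquad∎$$

## 4. The main estimate

Fix $\theta\in(0,\frac14]$ with $32|\mu|\theta^{3/2}\le1$. Given $y\in D$, let $r=\mathrm{dist}(y,\partial D)$. Choose a nearest boundary point $\xi$, and let $\Sigma$ be the piece containing it.

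**Proposition 6.** *If $|x-y|\ge\theta r$, then $g(x,y)\approx F_\Sigma(|x-y|)$.*

*Proof.* Let $m$ and $s$ be as in Lemma 4. We repeatedly use
$$\rho\le s,\qquad r\le s,\qquad s\lesssim1.$$
Choose $\varepsilon\in\{\frac12,\frac13\}$ with $\varepsilon\ne m$. Define the bubble $U$ and two corrections $Y,Z$ by
$$U=F_\Sigma(s),\qquad Y=r\rho\,s^{-m-2},\qquad Z=\rho^\varepsilon s^{-m}+\frac{m(m+4)}{\varepsilon(\varepsilon-m)}\,s^{\varepsilon-m}.$$
Since $r>0$, these are bounded $C^2$ functions on $D$. They satisfy
$$U\gtrsim1,\qquad0\le Y\le s^{-m},\qquad|Z|\lesssim s^\varepsilon U.\tag{9}$$
We also write
$$P=r^2s^{-m-4},\qquad\tau=\frac{r\rho}{s^2}\in(0,1],\qquad e=\rho^{\varepsilon-2}s^{-m}.$$

**Step 1: three computations.** Let $\kappa=m(m+2)$ if $m>0$, and $\kappa=2$ if $m=0$. By (7) with $(a,b)=(0,-m)$, or by (8) and $\log(A/s)\lesssim\rho^{\varepsilon-1}$,
$$\mathcal LU=-\kappa P+O(e).\tag{10}$$
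For $(a,b)=(1,-m-2)$ the $s^{-2}$ term in (7) vanishes, so
$$\mathcal LY=P\Big[\frac{1+\nu}{\tau}-(m+2)(m+4)\tau\Big]+O(e).\tag{11}$$
Finally, take $(a,b)=(\varepsilon,-m)$ and then $(0,\varepsilon-m)$. This gives
$$\begin{aligned}\mathcal L(\rho^\varepsilon s^{-m})&\ge\varepsilon^2e-m(m+4)s^{\varepsilon-m-2}-Cs^{-m}/\rho,\\ \mathcal L\Big(\frac{s^{\varepsilon-m}}{\varepsilon(\varepsilon-m)}\Big)&\ge s^{\varepsilon-m-2}-Cs^{-m}/\rho.\end{aligned}$$
In the second line we dropped the positive term $\varepsilon^{-1}(m+2-\varepsilon)r^2s^{\varepsilon-m-4}$. It follows that $\mathcal LZ\ge(\varepsilon^2-C\rho^{1-\varepsilon})e$. So there is a compact set $E\subset D$, independent of $y$, such that
$$\mathcal LZ\ge\tfrac12\varepsilon^2e\quad\text{in }D\setminus E.\tag{12}$$

**Step 2: comparison.** Fix $\Lambda$, independent of $y$, so large that $\frac12\Lambda\varepsilon^2e$ dominates the sum of the errors in (10) and (11). On $E$, the functions $P,P/\tau,\mathcal LU,\mathcal LY,\mathcal LZ$ are bounded uniformly in $y$. Hence, with $T=\kappa+(m+2)(m+4)$, we have throughout $D$
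$$\begin{aligned}-\mathcal L(U-\Lambda Z)&\ge\kappa P-C\mathbf 1_E,\\ -\mathcal L(U+Y+\Lambda Z)&\le(T-1/\tau)P+C\mathbf 1_E.\end{aligned}$$

Put $B=B(y,\theta r/4)$ and $W=W_T(\xi,r)$, so that $B\subset W$. On $B$ we have $s\approx r$, so $P\gtrsim r^{-m-2}\mathbf 1_B$.

Where $T-1/\tau>0$ we have $s^2<Tr\rho$, which forces $s<Tr$ and $\rho>r/T$. Hence $(T-1/\tau)P\le Tr^{-m-2}\mathbf 1_W$.

Lemma 5(a), which also gives $\mathcal G\mathbf 1_E\lesssim1$, now yields
$$U-\Lambda Z\ge c\,r^{-m-2}\mathcal G\mathbf 1_B-C,\qquad U+Y+\Lambda Z\le T r^{-m-2}\mathcal G\mathbf 1_W+C.$$
By (9), $\Lambda|Z|\le\frac12U$ when $s$ is below a fixed constant, and $\Lambda|Z|\le C$ otherwise. Since $Y\ge0$ and $U\gtrsim1$, we conclude that
$$r^{-m-2}\mathcal G\mathbf 1_B\ \lesssim\ U\ \lesssim\ r^{-m-2}\mathcal G\mathbf 1_W+1\quad\text{in }D.\tag{13}$$

**Step 3: from averages to points.** On $W$ we have $\phi\approx\phi(y)\approx r^{-\alpha_\Sigma}$, so $r^{-m-2}\phi^2\approx r^{-N}$. Thus (13) reads
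$$r^{-N}\int_Bg(x,z)\,dz\ \lesssim\ U(x)\ \lesssim\ r^{-N}\int_Wg(x,z)\,dz+1.$$

Let $|x-y|\ge\theta r$. Then $G(x,\cdot)$ is a positive solution in $B(y,\theta r)$, so by (4) the left side is $\approx g(x,y)$.

For the right side, apply the first inequality of (5) to the supersolutions $Gf_j$, where $f_j\ge0$ is an approximate identity at $x$. They converge to $G(x,\cdot)$ away from $x$, so Fatou's lemma gives
$$r^{-N}\int_WG(x,z)\,dz\lesssim G(x,y).$$
Together with Lemma 5(b), this bounds the right side by $Cg(x,y)$.

Hence $g(x,y)\approx U(x)=F_\Sigma(s(x))$. Finally, $s(x)\approx|x-y|+r\approx|x-y|$. ∎

## 5. End of the proof of Theorem 1

Keep the notation $y,r,\Sigma,m$, and write $\sigma=|x-y|$.

### Near the pole

On the sphere $\sigma=\theta r$, Proposition 6 gives $G(x,y)\approx J$, where
$$J=r^{2-N}\ \text{ if }m>0,\qquad J=r^{2-N}\log(A/r)\ \text{ if }m=0.$$
For $0<\sigma\le\theta r$, put $\zeta=(\sigma/r)^{1/2}\le\frac12$, $S=\sigma^{2-N}+J$, and
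$$w_\pm=\sigma^{2-N}(1\pm\zeta)+J(1\mp\zeta).$$
Then $S/2\le w_\pm\le2S$. From $\Delta\sigma^b=b(b+N-2)\sigma^{b-2}$, the bound $|V|\le4|\mu|r^{-2}$, and the choice of $\theta$,
$$\mp\Delta w_\pm\ge\tfrac14\zeta\sigma^{-2}S\ge\tfrac14\theta^{-3/2}r^{-2}S\ge|V|w_\pm.$$
So $Lw_+\le0\le Lw_-$. Both functions are comparable to $G(\cdot,y)$ on $\sigma=\theta r$, and also as $\sigma\to0$ by (6). The maximum principle on annuli gives
$$G(x,y)\approx\sigma^{2-N}+J\qquad(0<\sigma\le\theta r).\tag{14}$$

### Matching the formulas

It remains to rewrite Proposition 6 and (14) in terms of $\Phi$ and $\Psi$. Let $d_1$ be the distance to $\Sigma$, and $d_2$ the distance to the other piece. Since $d_2(x)+\sigma\ge d_2(y)\approx1$,
$$1\wedge\frac{d_2(x)d_2(y)}{\sigma^2}=\frac{d_2(x)d_2(y)}{\max\{d_2(x)d_2(y),\sigma^2\}}\approx d_2(x)d_2(y).\tag{15}$$
If $\sigma\ge\theta r$, then $d_1(x),d_1(y)\lesssim\sigma$. If $\sigma\le\theta r$, then all four distances exceed $\sigma$. Therefore
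$$\Phi\approx\phi(x)\phi(y)\sigma^{-m}\ \ (\sigma\ge\theta r),\qquad\Phi=\sigma^{2-N}\ \ (\sigma\le\theta r).\tag{16}$$
By Proposition 6 and (14), $G\approx\Phi$ whenever $m>0$. This proves (i).

In case (ii), $\alpha=\frac{N-2}2$ and $\Psi=(|x||y|)^{-\alpha}\log^+\big(d(x)d(y)/\sigma^2\big)$.

Suppose first that $\Sigma=\partial\Omega$. Then $m>0$, so we only need $\Psi\lesssim\Phi$. Where $\Psi\ne0$ we have $d(x)d(y)>\sigma^2$, and (15) gives
$$\Phi\approx(|x||y|)^{-\alpha}\sigma^{2-N}\gtrsim(|x||y|)^{-\alpha}\log(A/\sigma)\gtrsim\Psi.$$

Suppose now that $\Sigma=\{0\}$, so that $m=0$ and $d(y)\approx1$. Then
$$\phi(x)\phi(y)+\Psi\approx\phi(x)\phi(y)\log(A/\sigma).$$
For $\sigma\le d(y)/2$ this holds because $d(x)\approx1$. For larger $\sigma$ it holds because $\sigma\approx1$ and $\log^+t\le t$. By (16), $\Phi\gtrsim\phi(x)\phi(y)$, and hence
$$\Phi+\Psi\approx\begin{cases}\phi(x)\phi(y)\log(A/\sigma),&\sigma\ge\theta r,\\ \sigma^{2-N}+r^{2-N}\log(A/\sigma),&\sigma\le\theta r.\end{cases}$$
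The first line is $\approx G$ by Proposition 6. The second is $\approx G$ by (14), since $0\le r^{2-N}\log(r/\sigma)\le\sigma^{2-N}$. This proves (ii) and completes the proof of Theorem 1. ∎

## 6. The Martin kernel

One more barrier from (7) gives the existence of the limit in Theorem 2.

**Lemma 7.** *There are constants $R_0>0$ and $T'>1$ with the following property. Let $\xi\in\partial D$ and $0<R\le R_0$. Let $z\in D$ lie on a normal at $\xi$, with $|z-\xi|=R/2$. Then every nonnegative solution $w$ in $D\cap B(\xi,T'R)$ satisfies*
$$\frac w\phi\gtrsim\frac{w(z)}{\phi(z)}\quad\text{in }D\cap B(\xi,R/2).$$

*Proof.* Take $R_0$ so small that $\rho=\mathrm{dist}(\cdot,\partial D)$ in $D\cap B(\xi,R_0)$ and $\rho(z)=R/2$. Use (7) with $r=0$, so that $s=|x-\xi|$, and set
$$v=1+(\rho/R)^{1/2}-2s^2/R^2.$$
On $\{s\le R\}$ we have $v\le2$ and
$$R^2\mathcal Lv\ge\tfrac14(R/\rho)^{3/2}-CR/\rho.$$
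Hence $\mathcal Lv\ge0$ in $O=\{x\in D: s<R,\ \rho<R/T\}$, for a fixed large $T$. Let $T'=T'(T)$ be as in (5).

By (5), $w/\phi\ge c\,w(z)/\phi(z)$ on $W_T(\xi,R)$. The part of $D\cap\partial O$ outside this set lies in $\{s=R\}$, where $v\le0$. Lemma 3 therefore gives
$$\frac w\phi\ge\frac c2\,\frac{w(z)}{\phi(z)}\,v\quad\text{in }O.$$
Finally, $v\ge\frac12$ on $D\cap B(\xi,R/2)$, and this set is contained in $O\cup W_T(\xi,R)$. ∎

*Proof of Theorem 2.* Fix $x$, and put $u=G(x,\cdot)$, $u_0=G(x_0,\cdot)$ and $q=u/u_0$. By Proposition 6, $u$ and $u_0$ are comparable to $\phi$ near $\partial D$, with constants depending on $x$ and $x_0$ respectively.

For small $R$, let $a$ and $b$ be the infimum and supremum of $q$ on $D\cap B(\xi,T'R)$. Apply Lemma 7 to $u-au_0$ and to $bu_0-u$. On $D\cap B(\xi,R/2)$ this gives
$$q-a\ge c\,(q(z)-a),\qquad b-q\ge c\,(b-q(z)),$$
with $c\in(0,1)$ independent of $\xi$ and $R$. Hence
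$$\operatorname*{osc}_{D\cap B(\xi,R/2)}q\le(1-c)\operatorname*{osc}_{D\cap B(\xi,T'R)}q.$$
By iteration, the oscillation of $q$ on $D\cap B(\xi,R)$ is at most $C_xR^\gamma$ for some $\gamma>0$, uniformly in $\xi$. So the limit $M(x,\xi)$ exists and is Hölder continuous in $\xi$.

Letting $y\to\xi\in\Sigma$ in Proposition 6 gives
$$M(x,\xi)\approx\frac{\phi(x)F_\Sigma(|x-\xi|)}{\phi(x_0)F_\Sigma(|x_0-\xi|)}\approx\phi(x)F_\Sigma(|x-\xi|).$$
This is the stated estimate, since $\log(A/|x|)\approx\log(\mathcal D_\Omega/|x|)$ in case (ii). ∎

**Remark (agreement with the harmonic measure definition).** In [GN] the kernel is first introduced as $d\omega^x/d\omega^{x_0}$ and then identified with the limit above. There $\int f\,d\omega^x=v_f(x)$, where $v_f$ is the unique solution with $v_f/\tilde W\to f$ at $\partial D$, for an explicit weight satisfying $\phi=o(\tilde W)$.

Given that definition, the identification also follows from Theorem 2. Because the limit $M$ exists at every boundary point, Martin's classical argument [Mt] represents each nonnegative solution as an integral of $M$ against a finite positive measure on $\partial D$. Write $v_1=\int M(\cdot,\xi)\,d\pi(\xi)$.

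For $f\in C(\partial D)$, put $u_f=\int M(\cdot,\xi)f(\xi)\,d\pi(\xi)$. Fix $\xi_0\in\partial D$ and $\epsilon>0$. Splitting the integral into $\xi$ near $\xi_0$ and $\xi$ away from $\xi_0$, Theorem 2 gives
$$|u_f-f(\xi_0)v_1|\le\epsilon v_1+C_{\epsilon,f}\,\phi\quad\text{near }\xi_0.$$
Hence $u_f=v_f$, so $d\omega^x=M(x,\cdot)\,d\pi$. Since $M(x_0,\cdot)=1$, we have $\pi=\omega^{x_0}$.
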